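\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\rp}{\mathcal{RP}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Mset}{\mathcal{M}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\comaj}{comaj}
\newcommand{\pd}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title{Macdonald's reduced word formula, two rows at a time}
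\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short bijective proof of Macdonald's reduced word formula.
A marked crossing of a pipe dream falls one row at a time until it can be
deleted, and the rows where it starts and stops are recorded. The two
moves involved are mitosis and intron mutation, due to Knutson and Miller,
and we prove what we need about them from the definition of a pipe dream.
The same moves give a bijective proof of the Fomin--Stanley $q$-analog.
The only further ingredient is that a closed walk crosses each level
alternately upward and downward.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The sum of the coefficients of a Schubert polynomial $\Sch_\pi$ can be
computed from the set $R(\pi)$ of reduced words for $\pi$, by the
following formula. Definitions are given in Section~\ref{s:background}.

\begin{thm}[Macdonald {\cite[(6.11)]{Mac}}]\label{t:mac}
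If $\pi\in S_n$ has length $p$, then
\begin{equation}\label{e:mac}
\sum_{(a_1,\dots,a_p)\in R(\pi)} a_1a_2\cdots a_p
 \;=\; p!\;\Sch_\pi(1,\dots,1).
\end{equation}
\end{thm}

For instance, $\pi=[1,4,3,2]$ has reduced words $(2,3,2)$ and $(3,2,3)$,
and $\Sch_\pi$ is a sum of five monomials. The formula reads
$12+18=3!\cdot5$.

The left side of \eqref{e:mac} counts \emph{bounded pairs} $(\bfa,\bfb)$,
in which $\bfa\in R(\pi)$ and $1\le b_j\le a_j$ for $j=1,\dots,p$. The
right side counts \emph{$cD$-pairs} $(\bfc,D)$, in which $D$ is a reduced
pipe dream for $\pi$ and $1\le c_j\le j$ for $j=1,\dots,p$. The first
published bijection between these sets for all $\pi$ is due to Billey,
Holroyd and Young \cite{BHY}, following Young's work on dominant
permutations \cite{Young}. They use a bounded version of Little's bumping
algorithm to realize a transition equation on each side, and then match
the two recursions.

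Here is a more direct bijection. Mark the $c_p$th crossing of $D$, and let
$b_p$ be its row. When the mark is in row $k$, a simple test on rows $k$
and $k+1$ tells us either to move it down to row $k+1$ or to delete it.
Let $a_p$ be the row in which it is deleted, so that $b_p\le a_p$. What
remains is a reduced pipe dream for $\pi s_{a_p}$, and we repeat with
$c_{p-1},\dots,c_1$.

The same two moves also prove the $q$-analog of \eqref{e:mac} that
Macdonald conjectured. Write $[k]=1+q+\dots+q^{k-1}$ and
$[p]!=[1][2]\cdots[p]$, and let $\comaj(\bfa)$ be the sum of the indices
$j<p$ with $a_j<a_{j+1}$.

\begin{thm}[Fomin and Stanley \cite{FS}]\label{t:q}
If $\pi\in S_n$ has length $p$, then
\[
\sum_{\bfa\in R(\pi)} q^{\comaj(\bfa)}\,[a_1][a_2]\cdots[a_p]
 \;=\;[p]!\;\Sch_\pi(1,q,\dots,q^{n-1}).
\]
\end{thm}

Several ingredients come from earlier work. One round of our bijection
realizes the known recurrence
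\begin{equation}\label{e:rec}
p\,\Sch_\pi(1,\dots,1)=\sum_{a:\ \pi(a)>\pi(a+1)} a\,\Sch_{\pi s_a}(1,\dots,1).
\end{equation}
Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW} gave a short algebraic
proof of Theorem~\ref{t:mac} from a formula of the same shape for
$\sum_i\partial\Sch_\pi/\partial x_i$. The work closest to ours is that of
Dennin \cite[Section~7]{Dennin}, who proved that formula bijectively and
so obtained a second bijective proof of Theorem~\ref{t:mac}. His map also
moves a distinguished crossing between adjacent lines of the grid. It is a
special case of a rectification algorithm, built from flow operators on
two-colored pipe dreams in a half-plane, which proves the more general
Cauchy identity for Grothendieck polynomials. Our two moves are the
\emph{intron mutation} and \emph{mitosis} of Knutson and Miller
\cite{KM,Miller}, in the form used in \cite{Miller}. The contribution of
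this note is the way they are assembled in Sections~\ref{s:bij}
and~\ref{s:q}.

The resulting proofs are self-contained and rest on one local observation,
Lemma~\ref{l:local}. They need no transition equation, bumping algorithm
or rectification. Every intermediate diagram is an ordinary reduced pipe
dream, and a letter of $\bfa$ or $\bfb$ never changes once it is written.
To our knowledge, the only earlier bijective proof of Theorem~\ref{t:q} is
in \cite{BHY}, where it requires a case analysis of the effect of an
insertion on $\comaj$. Here $\comaj$ comes from a telescoping sum.

Section~\ref{s:background} fixes notation, and Section~\ref{s:moves}
describes the two moves. Theorems~\ref{t:mac} and~\ref{t:q} are proved in
Sections~\ref{s:bij} and~\ref{s:q}. Section~\ref{s:fk} recovers the
application to a formula of Fomin and Kirillov, and Section~\ref{s:future}
poses a question about running time.

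\section{Background}\label{s:background}

\subsection{Permutations and reduced words}

We regard $\pi\in S_n$ as a permutation of the positive integers that
fixes every $i>n$, and we compose from right to left. The \emph{length}
$\ell(\pi)$ counts the \emph{inversions}, the pairs $i<j$ with
$\pi(i)>\pi(j)$. We call $k$ a \emph{descent} if $\pi(k)>\pi(k+1)$; this
forces $k<n$. Let $s_k$ exchange $k$ and $k+1$. Then
$\ell(\pi s_k)=\ell(\pi)-1$ if $k$ is a descent, and
$\ell(\pi s_k)=\ell(\pi)+1$ otherwise.

A \emph{reduced word} for $\pi$ is a sequence $(a_1,\dots,a_p)$ with
$\pi=s_{a_1}\cdots s_{a_p}$ and $p=\ell(\pi)$. For $p>0$, this says that
$a_p$ is a descent of $\pi$ and $(a_1,\dots,a_{p-1})\in R(\pi s_{a_p})$.

\subsection{Pipe dreams and Schubert polynomials}

A \emph{pipe dream} is a finite set $D$ of cells $(i,j)$ with $i,j\ge1$,
in matrix coordinates. Its elements are called \emph{crossings}. In each
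crossing, join the left edge to the right edge and the bottom to the top.
In every other cell, join the left edge to the top and the bottom to the
right edge. This produces pipes that travel up and to the right. Pipe $i$
enters row $i$ from the left and leaves through the top of some column
$\pi(i)$, and $\pi$ is the \emph{permutation of $D$}.

Two pipes that form an inversion must cross, so
\begin{equation}\label{e:length}
|D|\ge\ell(\pi).
\end{equation}
If equality holds, then $D$ is \emph{reduced}, and no other pairs of pipes
cross. Let $\rp(\pi)$ be the set of reduced pipe dreams with permutation
$\pi$, and let $d_i(D)$ be the number of crossings in row $i$. As in
\cite{BHY}, we take the pipe dream formula \cite{BB,BJS,FS}
\[
\Sch_\pi=\sum_{D\in\rp(\pi)}\ \prod_i x_i^{d_i(D)}
\]
as the definition of the Schubert polynomial.

\begin{lem}\label{l:finite}
If $\pi\in S_n$ and $(i,j)\in D\in\rp(\pi)$, then $i+j\le n$. In
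particular, $\rp(\pi)$ is finite and $d_i(D)=0$ for $i\ge n$.
\end{lem}

\begin{proof}
Let $N$ be the largest value of $i+j$ on $D$. Pipe $N$ zigzags through the
cells $(N,1)$, $(N-1,1)$, $(N-1,2)$, $(N-2,2),\dots$ until it reaches a
crossing with $i+j=N$. So $N$ belongs to an inversion, and $N\le n$.
\end{proof}

\subsection{Two adjacent rows}

Fix $k\ge1$ and look at rows $k$ and $k+1$ of a pipe dream $D$. Call a
column \emph{full} if both of its cells are crossings. Label each of the
other columns $\T$ if its top cell is a crossing, $\B$ if its bottom cell
is a crossing, and $\E$ if it is empty. Reading the labels from left to
right, and skipping the full columns, gives the \emph{$k$-word} of $D$. It
is an infinite word ending in $\E\E\E\cdots$.

We will modify $D$ by changing letters of its $k$-word. The full columns
and the other rows always stay as they are. The first exchange below is
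the chute move of Bergeron and Billey \cite{BB}.

\begin{lem}\label{l:local}
Let $D$ be any pipe dream, with permutation $\pi$.
\begin{enumerate}
\item The exchanges $\E\T\leftrightarrow\B\E$ and
$\B\T\leftrightarrow\E\E$, applied to two consecutive letters of the
$k$-word, preserve the permutation.
\item The exchange $\T\leftrightarrow\E$, applied to the first letter of
the $k$-word, changes the permutation to $\pi s_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Toggling a cell, that is, adding it to $D$ or removing it from $D$, swaps
the onward routes of the two pipes that enter it.

(1) Let the two letters be in columns $j<j'$. Each exchange toggles
$(k+1,j)$ and $(k,j')$, while $(k,j)$ and $(k+1,j')$ are not crossings.
The two pipes leaving $(k+1,j)$ therefore run side by side through the
full columns between $j$ and $j'$, and both enter $(k,j')$. The two swaps
cancel.

(2) Let the first letter be in column $j$. Pipes $k$ and $k+1$ run side by
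side through the full columns before $j$. Since $(k+1,j)$ is not a
crossing, both enter $(k,j)$, which is the toggled cell.
\end{proof}

\section{Mirroring and mitosis}\label{s:moves}

Let $D\in\rp(\pi)$. In its $k$-word, no $\B$ is immediately followed by a
$\T$: otherwise Lemma~\ref{l:local}(1) would remove two crossings without
changing $\pi$, contrary to \eqref{e:length}. So before the first $\E$,
and between successive $\E$'s, all the $\T$'s precede all the $\B$'s.
Hence the $k$-word factors uniquely as
\begin{equation}\label{e:factor}
\T^{h}\;(\B^{u_1}\E\,\T^{v_1})\,(\B^{u_2}\E\,\T^{v_2})\cdots,
\qquad h,u_r,v_r\ge0.
\end{equation}
We call the factors in parentheses \emph{blocks}, and write $h_k(D)=h$.
The $h$ crossings represented by the prefix $\T^h$ form the \emph{head} of
row $k$. Number them $0,\dots,h-1$ from the left. Crossings in full
columns never belong to the head.

\begin{defn}\label{d:moves}
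The \emph{mirror} $\tau_kD$ is obtained by replacing every block
$\B^u\E\,\T^v$ by $\B^v\E\,\T^u$. For $0\le i<h_k(D)$, the \emph{mitosis}
$\mu_k(D,i)$ is obtained by replacing the prefix $\T^{i+1}$ of the
$k$-word by $\B^i\E$.
\end{defn}

The mirror is the intron mutation of \cite[Section~4]{Miller}. Mitosis
deletes head crossing number $i$ and lowers the head crossings to its
left.

\begin{example}
Below are rows $k$ and $k+1$ of three pipe dreams, with the beginnings of
their $k$-words. Columns $2$ and $7$ are full, and $h_k(D)=2$.
\[
\begin{array}{ccc}
D&\tau_kD&\mu_k(D,1)\\[3pt]
\pd{+&+&+&\cdot&\cdot&+&+&+\\ \cdot&+&\cdot&+&\cdot&\cdot&+&\cdot}&
\pd{+&+&+&\cdot&\cdot&\cdot&+&+\\ \cdot&+&\cdot&+&+&\cdot&+&\cdot}&
\pd{\cdot&+&\cdot&\cdot&\cdot&+&+&+\\ +&+&\cdot&+&\cdot&\cdot&+&\cdot}\\[5pt]
\T\T\,(\B\E\T\T)&\T\T\,(\B\B\E\T)&(\B\E)(\B\E\T\T)
\end{array}
\]
\end{example}

We say that $\tau_k$ \emph{carries} the $r$th $\T$ of a block to the $r$th
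$\B$ of the mirrored block, and carries the top crossing of a full column
to the bottom one.

\begin{lem}\label{l:mirror}
The map $\tau_k$ is an involution on $\rp(\pi)$ that preserves $h_k$. It
carries the crossings in row $k$ of $D$ outside the head bijectively onto
the crossings in row $k+1$ of $\tau_kD$. Moreover,
$d_k(\tau_kD)=d_{k+1}(D)+h_k(D)$.
\end{lem}

\begin{proof}
The exchanges $\E\T\leftrightarrow\B\E$ slide the $\E$ of a block to any
position in that block. They preserve the permutation and the number of
crossings, so $\tau_kD\in\rp(\pi)$. The factorization \eqref{e:factor} for
$\tau_kD$ is the one for $D$ with each $u_r$ and $v_r$ interchanged. The
remaining claims can be read off from this.
\end{proof}

\begin{lem}\label{l:mitosis}
If $k$ is not a descent of $\pi$, then $h_k(D)=0$ for all $D\in\rp(\pi)$.
If $k$ is a descent, then $\mu_k$ is a bijection
\[
\{(D,i): D\in\rp(\pi),\ 0\le i<h_k(D)\}\longrightarrow\rp(\pi s_k).
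\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:local} along
$\T^{i+1}\leftrightarrow\E\,\T^i\leftrightarrow\B^i\E$. It shows that
exchanging the prefixes $\T^{i+1}$ and $\B^i\E$, in either direction,
multiplies the permutation by $s_k$ on the right. So $\mu_k(D,i)$ has
permutation $\pi s_k$ and $\ell(\pi)-1$ crossings. By \eqref{e:length},
$k$ is then a descent and $\mu_k(D,i)$ is reduced.

Conversely, let $k$ be a descent and $D'\in\rp(\pi s_k)$. Since $k$ is not
a descent of $\pi s_k$, we have just shown that $h_k(D')=0$. Thus the
$k$-word of $D'$ begins with $\B^i\E$ for a unique $i\ge0$. Replacing this
prefix by $\T^{i+1}$ gives a pipe dream $D$ with permutation $\pi$ and
$\ell(\pi)$ crossings, and $(D,i)$ is the unique preimage of $D'$.
\end{proof}

\section{Bijective proof of Macdonald's formula}\label{s:bij}

A \emph{marked pipe dream} for $\pi$ is an element of $\rp(\pi)$ with one
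crossing marked. These are counted by the left side of \eqref{e:rec}. The
right side counts
\[
\Xset(\pi)=\{(D',a,b): a\text{ is a descent of }\pi,\
 D'\in\rp(\pi s_a),\ 1\le b\le a\}.
\]

\begin{algorithm}[Fall]\label{a:fall}\

\noindent\textbf{Input}: A marked pipe dream $D$ for $\pi$.

\noindent\textbf{Output}: An element of $\Xset(\pi)$.
\begin{enumerate}
\item Let $b$ be the row of the mark, and set $k\leftarrow b$.
\item If the mark is in the head of row $k$, say with number $i$, return
$(\mu_k(D,i),k,b)$.
\item Otherwise set $D\leftarrow\tau_kD$, carrying the mark to row $k+1$.
Set $k\leftarrow k+1$ and go to step 2.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[Rise]\label{a:rise}\

\noindent\textbf{Input}: $(D',a,b)\in\Xset(\pi)$.

\noindent\textbf{Output}: A marked pipe dream for $\pi$.
\begin{enumerate}
\item Replace the prefix $\B^i\E$ of the $a$-word of $D'$ by $\T^{i+1}$,
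and mark the last of these $\T$'s.
\item For $k=a-1,a-2,\dots,b$, apply $\tau_k$, carrying the mark back from
row $k+1$ to row $k$. Return the result.
\end{enumerate}
\end{algorithm}

\begin{prop}\label{p:fall}
Fall is a bijection from the marked pipe dreams for $\pi$ to $\Xset(\pi)$,
and Rise is its inverse.
\end{prop}

\begin{proof}
Let $\Mset_k$ be the set of marked pipe dreams for $\pi$ whose mark is in
row $k$. By Lemmas~\ref{l:mirror} and~\ref{l:mitosis}, one pass through
steps 2 and 3 of Fall is a bijection
\[
\Mset_k\longrightarrow
\begin{cases}
\rp(\pi s_k)\sqcup\Mset_{k+1}&\text{if $k$ is a descent of $\pi$,}\\
\Mset_{k+1}&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{l:finite}, $\Mset_k$ is empty for $k\ge n$. So Fall maps
$\Mset_b$ bijectively onto the disjoint union of the sets $\rp(\pi s_a)$
over the descents $a\ge b$. These are the triples in $\Xset(\pi)$ with
last entry $b$. Rise undoes the passes in reverse order.
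\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mac}]
Order the crossings of any pipe dream by rows from the top, and from left
to right within a row. Given a $cD$-pair $(\bfc,D)$, set $D_p=D$. For
$j=p,\dots,1$, mark the $c_j$th crossing of $D_j$ and apply Fall to obtain
$(D_{j-1},a_j,b_j)$.

We show by induction on $p$ that $(\bfc,D)\mapsto(\bfa,\bfb)$ is a
bijection onto the bounded pairs for $\pi$. For $p=0$ each set has one
element. For $p>0$, Proposition~\ref{p:fall} matches the pairs $(D_p,c_p)$
with the triples $(D_{p-1},a_p,b_p)\in\Xset(\pi)$. For each descent $a_p$
and each $b_p\le a_p$, the induction hypothesis matches the pairs
$((c_1,\dots,c_{p-1}),D_{p-1})$ with the bounded pairs for $\pi s_{a_p}$.
Appending $a_p$ and $b_p$ to these gives each bounded pair for $\pi$
exactly once.
\end{proof}

The inverse is an insertion algorithm: start from the empty pipe dream,
apply Rise with $(a_1,b_1),\dots,(a_p,b_p)$ in turn, and let $c_j$ be the
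position of the $j$th mark. The $j$th letter takes $a_j-b_j$ mirrors and
one mitosis. Neither direction refers to $\pi$ or to $n$.

\begin{example}\label{ex:fall}
Take $\pi=[1,4,3,2]$, $D=\{(1,2),(2,1),(2,2)\}$ and $\bfc=(1,2,1)$. With
the mark drawn as $\oplus$, the three falls are
\begin{align*}
&\pd{\cdot&\oplus&\cdot\\ +&+&\cdot\\ \cdot&\cdot&\cdot}
\xrightarrow{\tau_1}
\pd{\cdot&+&+\\ \cdot&\oplus&\cdot\\ \cdot&\cdot&\cdot}
\xrightarrow{\tau_2}
\pd{\cdot&+&+\\ \cdot&\cdot&\cdot\\ \oplus&\cdot&\cdot}
\xrightarrow{\mu_3}
\pd{\cdot&+&+\\ \cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot},
&(a_3,b_3)&=(3,1),\\
&\pd{\cdot&+&\oplus\\ \cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot}
\xrightarrow{\tau_1}
\pd{\cdot&\cdot&\cdot\\ +&\oplus&\cdot\\ \cdot&\cdot&\cdot}
\xrightarrow{\mu_2}
\pd{\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot\\ +&\cdot&\cdot},
&(a_2,b_2)&=(2,1),\\
&\pd{\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot\\ \oplus&\cdot&\cdot}
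\xrightarrow{\mu_3}\varnothing,
&(a_1,b_1)&=(3,3).
\end{align*}
So $(\bfc,D)$ corresponds to $\bfa=(3,2,3)$ and $\bfb=(3,1,1)$.
\end{example}

\section{The $q$-analog of Macdonald's formula}\label{s:q}

Let $\pi\in S_n$ have length $p>0$. For $1\le m\le n$ and $D\in\rp(\pi)$,
define the weight
\[
w_m(D)=\sum_{i<m}i\,d_i(D)+\sum_{i>m}(i-1)\,d_i(D).
\]
Its generating function is
\[
F_\pi(m)=\sum_{D\in\rp(\pi)}q^{w_m(D)}
 =\Sch_\pi(q,\dots,q^{m-1},1,q^m,\dots,q^{n-1}),
\]
and Theorem~\ref{t:q} concerns $F_\pi(1)$. For $1\le k<n$ we have
\begin{align}
w_{k+1}(\tau_kD)&=w_k(D)+k\,h_k(D),\label{e:w1}\\
w_k(\mu_k(D,i))&=w_k(D)+ki,\label{e:w2}\\
w_n(D)&=w_1(D)+p.\label{e:w3}
\end{align}
Indeed, rows $k$ and $k+1$ together contribute $k\,d_{k+1}$ to $w_k$ and
$k\,d_k$ to $w_{k+1}$, and every other row contributes equally to both. So
\eqref{e:w1} follows from Lemma~\ref{l:mirror}, and \eqref{e:w2} holds
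because mitosis adds $i$ crossings to row $k+1$. Equation \eqref{e:w3}
holds because all $p$ crossings lie above row $n$.

Write $\chi(P)=1$ if the statement $P$ is true, and $\chi(P)=0$ otherwise.

\begin{prop}\label{p:walk}
For each $1\le m<n$ there is an explicit bijection
$\Psi_m:\rp(\pi)\times\{1,\dots,p\}\to\Xset(\pi)$ such that
$\Psi_m(D,c)=(D',a,b)$ implies
\begin{equation}\label{e:level}
w_m(D)+(c-1)=w_a(D')+(b-1)+p\,\chi(a<m).
\end{equation}
\end{prop}

\begin{proof}
A \emph{lap} applies the mirrors
$\tau_m,\tau_{m+1},\dots,\tau_{n-1},\tau_1,\dots,\tau_{m-1}$, in that
order, to an element of $\rp(\pi)$. We attach to each lap a walk on the
integers with steps $\pm1$. Its initial height is the weight $w_m$ of the
initial pipe dream. When $\tau_k$ is applied to the current pipe dream
$G$, the walk takes $k\,h_k(G)$ steps up. After the last mirror, it takes
$p$ steps down. The \emph{level} of a step is the lower of its two
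endpoints.

By \eqref{e:w1} and \eqref{e:w3}, the height just before $\tau_k$ is
applied to $G$ is $w_k(G)+p\,\chi(k<m)$. For the same reason, if the lap
ends at the pipe dream $D$, its down steps lead from $w_m(D)+p$ to
$w_m(D)$. This is the initial height of the lap that starts at $D$. Since
laps permute the finite set $\rp(\pi)$, their walks join up into closed
walks, one for each cycle. We now label the steps of these closed walks.

Each $D$ ends exactly one lap. Give the label $(D,c)$ to the down step of
that lap at level $w_m(D)+c-1$. This identifies the down steps with
$\rp(\pi)\times\{1,\dots,p\}$.

For each $G\in\rp(\pi)$ and $a<n$, exactly one lap applies $\tau_a$ to
$G$. Number the resulting up steps $0,1,\dots,a\,h_a(G)-1$, and write each
number as $ai+(b-1)$ with $0\le i<h_a(G)$ and $1\le b\le a$. Give that
step the label $(D',a,b)$, where $D'=\mu_a(G,i)$. By
Lemma~\ref{l:mitosis}, this identifies the up steps with $\Xset(\pi)$. By
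\eqref{e:w2}, the level of the step is
\[
w_a(G)+p\,\chi(a<m)+ai+(b-1)=w_a(D')+(b-1)+p\,\chi(a<m).
\]

Around a closed walk, the steps at any one level are alternately down and
up. Let $\Psi_m$ send each down step to the next up step at the same
level. This is a bijection, and \eqref{e:level} says that the two levels
agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}]
The case $p=0$ is trivial. Otherwise, given a $cD$-pair $(\bfc,D)$, set
$D_p=D$ and $a_{p+1}=1$. For $j=p,\dots,1$, let
\[
(D_{j-1},a_j,b_j)=\Psi_{a_{j+1}}(D_j,c_j),
\]
using Proposition~\ref{p:walk} for the permutation of $D_j$, which has
length $j$. The result $(\bfa,\bfb)$ is a bounded pair for $\pi$.
Conversely, any bounded pair specifies all the permutations
$s_{a_1}\cdots s_{a_j}$ and all the subscripts $a_{j+1}$, so the steps can
be undone uniquely, starting from $D_0=\varnothing$. Thus
$(\bfc,D)\mapsto(\bfa,\bfb)$ is a bijection. By \eqref{e:level},
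\[
w_{a_{j+1}}(D_j)+(c_j-1)=w_{a_j}(D_{j-1})+(b_j-1)+j\,\chi(a_j<a_{j+1}).
\]
Summing over $j$, and noting that $a_p\ge a_{p+1}$, we get
\[
w_1(D)+\sum_{j=1}^p(c_j-1)=\comaj(\bfa)+\sum_{j=1}^p(b_j-1).
\]
The generating functions of these two statistics are the two sides of the
theorem.
\end{proof}

One can compute $\Psi_m$ without building the closed walks. It is enough
to keep a counter $t$, equal to the target level minus the current height.

\begin{algorithm}[The map $\Psi_m$]\label{a:walk}\

\noindent\textbf{Input}: $D\in\rp(\pi)$ and $1\le c\le p$.

\noindent\textbf{Output}: $\Psi_m(D,c)\in\Xset(\pi)$.
\begin{enumerate}
\item Set $t\leftarrow c-1$.
\item For $k=m,\dots,n-1,1,\dots,m-1$ in turn, do the following. If
$t<k\,h_k(D)$, write $t=ki+(b-1)$ with $1\le b\le k$ and return
$(\mu_k(D,i),k,b)$. Otherwise set $t\leftarrow t-k\,h_k(D)$ and
$D\leftarrow\tau_kD$.
\item Set $t\leftarrow t+p$ and go to step 2.
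\end{enumerate}
\end{algorithm}

The inverse runs these steps backward, and stops the first time it is at
the start of a lap with $t<p$. Increasing $n$ changes nothing, since
$\tau_k$ is the identity and $h_k=0$ for $k\ge n$. The bijection of this
section proves Theorems~\ref{t:mac} and~\ref{t:q} at once. It differs from
the one in Section~\ref{s:bij}, which needs only one pass per letter.

\begin{example}
Take $\pi=[1,4,3,2]$, $n=4$ and $m=1$. The pipe dream $D$ of
Example~\ref{ex:fall} lies on a cycle of four laps, with heights
\[
2\nearrow5\searrow2,\qquad 2\nearrow7\searrow4,\qquad
4\searrow1,\qquad 1\nearrow5\searrow2.
\]
The fifth pipe dream, $\{(1,3),(2,1),(3,1)\}$, forms a cycle by itself,
with heights $3\nearrow6\searrow3$. The $15$ down steps and the $15$ up
steps both have level generating function $q+3q^2+4q^3+4q^4+2q^5+q^6$.
\end{example}

\begin{remark}
If no bijection is wanted, the argument shrinks to a few lines. The
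divided difference recurrence for Schubert polynomials \cite{Mac} says
that $F_\pi(a)-F_\pi(a+1)$ equals $(1-q^a)F_{\pi s_a}(a)$ if $a$ is a
descent, and $0$ otherwise. Sum this over $1\le a<n$, multiplying the
terms with $a<m$ by $q^p$. Since $F_\pi(n)=q^pF_\pi(1)$, the left side
telescopes to $(1-q^p)F_\pi(m)$. Hence
\[
[p]\,F_\pi(m)=\sum_{a:\ \pi(a)>\pi(a+1)}q^{p\chi(a<m)}\,[a]\,F_{\pi s_a}(a),
\]
and iterating gives Theorem~\ref{t:q}. This computation is close in spirit
to the nilCoxeter argument of \cite{FS}. Nadeau, Spink and Tewari
\cite{NST} use a similar telescoping sum, with a moving variable equal to
$0$, to prove the pipe dream formula. Turning cancellation into a
bijection by following orbits is also a familiar device; compare
\cite{GM}.
\end{remark}

\section{The Fomin--Kirillov formula}\label{s:fk}

Let $\lambda$ be a partition of $p$, and let $\sigma_\lambda$ be the
dominant permutation with Lehmer code $\lambda$. For an integer $x\ge0$,
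let $\mathrm{rpp}^\lambda(x)$ be the set of fillings of $\lambda$ by
$0,\dots,x$ that weakly increase along rows and down columns. Write $|P|$
for the sum of the entries of a filling $P$.

\begin{thm}[Fomin and Kirillov {\cite[Theorem~3.1]{FK}}]
We have
\[
\sum_{\bfa\in R(\sigma_\lambda)}q^{\comaj(\bfa)}[x+a_1]\cdots[x+a_p]
=[p]!\;q^{\sum_i(i-1)\lambda_i}\sum_{P\in\mathrm{rpp}^\lambda(x)}q^{|P|}.
\]
\end{thm}

A bijective proof is given in \cite[Section~7]{BHY}, and the deduction
there works equally well with our map. Let $\pi$ be the permutation that
fixes $1,\dots,x$ and sends $x+i$ to $x+\sigma_\lambda(i)$. We quote one
result, due to Lenart \cite{Lenart} and to Serrano and Stump
\cite[Theorem~3.3]{SS}: Edelman--Greene insertion gives a bijection from
$\rp(\pi)$ to the semistandard tableaux of shape $\lambda$ whose entries
in row $i$ are at most $x+i$, and the tableau of $D$ has $d_j(D)$ entries
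equal to $j$.

\begin{proof}
Adding $x$ to every letter identifies $R(\sigma_\lambda)$ with $R(\pi)$
and preserves $\comaj$. So the left side enumerates the bounded pairs for
$\pi$, and Section~\ref{s:q} matches these with the $cD$-pairs for $\pi$,
preserving weight. The words $\bfc$ contribute $[p]!$. Send $D$ to its
tableau, and subtract $i$ from each entry in row $i$. This is a bijection
$D\mapsto P$ onto $\mathrm{rpp}^\lambda(x)$, and
$w_1(D)=|P|+\sum_i(i-1)\lambda_i$.
\end{proof}

\section{Future directions}\label{s:future}

Algorithm~\ref{a:fall} always stops after fewer than $n$ moves. For
Algorithm~\ref{a:walk} we have a polynomial bound only on average. The
target level is one of $0,\dots,np-1$, and inputs with the same level use
disjoint stretches of the closed walks. So each of the $|\rp(\pi)|$ laps
is begun by at most $np$ inputs. There are $p\,|\rp(\pi)|$ inputs, so an
input begins at most $n$ laps on average.

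\begin{open}
Is the number of laps in Algorithm~\ref{a:walk} bounded by a polynomial in
$n$ for every input? Is there an equally simple bijection satisfying
\eqref{e:level} that passes through the rows only once?
\end{open}

\end{document}
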